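\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,mathtools}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Circular Furstenberg sets]{An elementary proof of the dimension bound for circular Furstenberg sets}
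\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $0 \leq t \leq s \leq 1$. F\"assler, Liu and Orponen proved that if $F \subset \R^{2}$ meets every circle of a $t$-dimensional family in a set of dimension at least $s$, then $\Hd F \geq s + t$. We give a short, self-contained proof, based on Taylor's theorem and the pigeonhole principle. The case $s = t = 1$ contains Wolff's theorem that circular Kakeya sets have dimension $2$, so this is reproved as well.
\end{abstract}

\maketitle

\section{Introduction}

For $p = (z,r) \in \R^{2} \times (0,\infty)$, let $S(p)$ be the circle with centre $z$ and radius $r$. The size of a family of circles is measured by the Hausdorff dimension of its set of parameters.

\begin{definition}[Circular Furstenberg sets]
Let $s \in [0,1]$ and $t \in [0,3]$. We call $F \subset \R^{2}$ a \emph{circular $(s,t)$-Furstenberg set} if some non-empty $E \subset \R^{2} \times (0,\infty)$ with $\Hd E \geq t$ satisfies $\Hd (F \cap S(p)) \geq s$ for every $p \in E$.
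\end{definition}

This paper gives a new proof of the main theorem of F\"assler, Liu and Orponen \cite{FLO}.

\begin{thm}\label{main}
If $0 \leq t \leq s \leq 1$ and $F \subset \R^{2}$ is a circular $(s,t)$-Furstenberg set, then $\Hd F \geq s + t$.
\end{thm}

No measurability is assumed of $E$ or $F$. As in \cite{FLO}, the theorem comes from a discretised covering estimate, which in turn comes from a multiplicity bound. We state both in polar coordinates.

\begin{notation}[Circles as graphs]
Let $\D := \{(z,r) : |z| \leq \tfrac14, \ \tfrac12 \leq r \leq 1\}$ and $e(x) := (\cos 2\pi x,\sin 2\pi x)$. For $p = (z,r) \in \D$ we have $S(p) = \{f_{p}(x)e(x) : x \in [0,1)\}$, where
\[ f_{p}(x) := z \cdot e(x) + \sqrt{r^{2} - |z|^{2} + (z \cdot e(x))^{2}} \in [\tfrac14,\tfrac54]. \]
We abbreviate $h_{pq} := f_{p} - f_{q}$.
\end{notation}

\begin{definition}
Let $\delta \in 2^{-\N}$, $s \in (0,1]$ and $C \geq 1$. A non-empty finite set $P \subset \R^{d}$ is a \emph{$(\delta,s,C)$-set} if it has at most one point in each dyadic $\delta$-cube, and
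\[ |P \cap B(x,r)| \leq Cr^{s}|P|, \qquad x \in \R^{d}, \ r \geq \delta. \]
A \emph{$(\delta,s,C,M)$-configuration} is a set $\Omega = \{(p,x) : p \in P, \ x \in X(p)\}$, where $P \subset \D$ is a $(\delta,s,C)$-set, and each $X(p) \subset \delta\Z \cap [0,1)$ is a $(\delta,s,C)$-set with $M$ elements. We write $Q(p,x)$ for the dyadic $\delta$-square containing $(x,f_{p}(x))$, and $\calF(\Omega) := \{Q(\omega) : \omega \in \Omega\}$.
\end{definition}

\begin{thm}\label{thm:cover}
Let $\kappa > 0$, and let $\delta \in 2^{-\N}$ be small enough in terms of $\kappa$. Then every $(\delta,s,C,M)$-configuration $\Omega$ satisfies $|\calF(\Omega)| \geq C^{-3}\delta^{\kappa - s}M$.
\end{thm}

\begin{thm}\label{thm:mult}
Let $\kappa > 0$, and let $\delta \in 2^{-\N}$ be small enough in terms of $\kappa$. Then every $(\delta,s,C,M)$-configuration $\Omega$ has a subset $\Omega'$ with $|\Omega'| \geq \delta^{\kappa}|\Omega|$ such that, for every dyadic $\delta$-square $Q$,
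\[ |\{\omega \in \Omega' : Q(\omega) = Q\}| \leq C^{3}\delta^{s - \kappa}|P|. \]
\end{thm}

With $C = \delta^{-\epsilon}$, these are the two discretised theorems of \cite{FLO}, up to the change of coordinates and the passage to $\delta$-nets.

\subsection{Circular and linear Furstenberg sets}
For lines, the analogue of Theorem \ref{main} has a short proof by counting pairs; see for instance \cite[Theorem A.1]{HSY}. The reason is that two well separated lines can only meet transversally. Two well separated circles may be tangent, and then they stay $\delta$-close along an arc of length $\sqrt{\delta}$. Controlling such tangencies is the whole difficulty.

Theorem \ref{main} is sharp, and we do not consider the range $t > s$. There the linear problem was solved by Orponen--Shmerkin \cite{OS} and Ren--Wang \cite{RW}. For circles, see Liu \cite{Liu}, Green--Harris--Ou--Ren--Tammen \cite{GHORT}, and Xie \cite{Xie}.

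\subsection{Relation to previous work}
The case $s = 1$ is essentially due to Wolff \cite{W97,W00}. It rests on his bound for the number of tangencies between two families of circles \cite[Lemma 1.4]{W00}, proved with cell decompositions from combinatorial geometry. Schlag \cite{Sch} simplified the passage from that bound to the circular maximal inequality. Pramanik, Yang and Zahl \cite{PYZ} obtained a tangency bound for $C^{2}$ curves from the lens counting theorem of Marcus and Tardos, and their results imply a special case of Theorem \ref{main}.

We know of two earlier proofs of the full theorem. The one in \cite{FLO} takes Wolff's bound as an input, extends it to intermediate degrees of tangency, and then runs two nested inductions. Zahl's proof \cite[Theorem 1.12]{Zahl} uses polynomial partitioning, semi-algebraic geometry and Gr\"onwall's inequality. It is more general than ours, since it allows tangencies of higher order.

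The proof below uses no external incidence theorem, and no partitioning, topology or Fourier analysis. Its ingredients have the following origins.
\begin{itemize}
\item Sorting pairs of circles by distance and degree of tangency, and passing to a bipartite pair of clusters, goes back to Kolasa--Wolff \cite{KW} and Wolff \cite{W97}. The formulation of the discretised theorems and the reduction in Section \ref{s:reduction} follow \cite{FLO,HSY}.
\item We count paths of length two, as in Erd\H{o}s's bound $O(N^{3/2})$ for unit distances \cite{Erd}. The computation that makes this work is the one behind the C\'ordoba--Fefferman $L^{4}$ argument for the parabola \cite{Cor,Fef}.
\item We freeze a parameter coarsely, once, and then advance through the scales in many short steps. This is modelled on the Fourier analytic argument of Pramanik and Seeger \cite{PS}, by which decoupling for the cone is deduced from decoupling for the parabola \cite{BD}. Cone decoupling has itself been applied to related problems, for example in \cite{GGM,MO,Xie}.
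\end{itemize}
The new point is that the last two ideas can be combined directly on the graph of tangencies. This is Proposition \ref{prop:step}, which takes the place of Wolff's tangency bound.

\subsection{Ideas of the proof and structure}
This subsection is informal. Imagine that $h_{pq}(y) = c(y - \xi)^{2}$ whenever a ``white'' curve $p$ touches a ``black'' curve $q$ at $\xi$, always with the same $c \neq 0$. If $p_{0}$ touches $q$ at $\xi_{1}$, and $q$ touches $p$ at $\xi_{2} \neq \xi_{1}$, then
\[ f_{p}(y) - f_{p_{0}}(y) = c(\xi_{1} - \xi_{2})(2y - \xi_{1} - \xi_{2}). \]
The slope and the zero of this affine function determine $\xi_{1}$ and $\xi_{2}$. So if every curve has $k$ points of tangency, there are about $k^{2}$ white curves, or more. This square is what Theorem \ref{thm:mult} requires.

In reality $c$ varies, and fixing it to precision $\delta$ would be far too expensive. We fix it only to relative precision $\rho^{2}$, where $\rho \sim \delta^{1/n}$ and $n$ is large. This costs a factor $\rho^{-O(1)}$, paid once. On an interval of length $\rho^{j}$, the error in the model above is then of the order $\rho^{2j + 2}$. That is exactly enough to locate tangencies to within $\rho^{j + 1}$. Hence the count can be repeated for each $j$, and the gains multiply.

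A step is only efficient if the white and black curves branch equally at that scale. For this reason we regularise the configuration both before and after fixing $c$.

Section \ref{s:reduction} reduces everything to Theorem \ref{thm:mult}. Sections \ref{s:prelim} and \ref{s:geometry} contain a pigeonholing lemma and some calculus. Section \ref{s:step} carries out the count just described, and Section \ref{s:final} proves Theorem \ref{thm:mult}.

\subsection*{Notation}
We write $|\cdot|$ for cardinality, or for the length of an interval, and $\calH^{s}_{\infty}$ for Hausdorff content. Balls are closed. The expressions $a \lesssim b$ and $a = O(b)$ mean that $|a|$ is at most a constant times $b$, and $a \sim b$ means $a \lesssim b \lesssim a$.

From Section \ref{s:prelim} on, an integer $n \geq 1$ is fixed, and $\delta$ is small in terms of $n$. We set
\[ \rho := \lceil \delta^{-1/n} \rceil^{-1}, \qquad \text{so that} \quad \tfrac12 \delta^{1/n} \leq \rho \leq \delta^{1/n}. \]
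Let $\calI_{j}$ be the partition of $[0,1)$ into half-open intervals of length $\rho^{j}$, and let $I_{j}(x) \in \calI_{j}$ be the interval containing $x$. These partitions are nested. We write $a \lessapprox b$ if $a \leq (\log (1/\delta))^{O(1)}b$, and $a \approx b$ if $a \lessapprox b \lessapprox a$. Implicit constants may depend on $n$, but on nothing else.

\section{Proof of Theorem \ref{thm:cover} and Theorem \ref{main}}\label{s:reduction}

\begin{proof}[Proof of Theorem \ref{thm:cover}, assuming Theorem \ref{thm:mult}]
Apply Theorem \ref{thm:mult} with $\kappa/2$. Then
\[ \delta^{\kappa/2}M|P| \leq |\Omega'| \leq |\calF(\Omega)| \cdot C^{3}\delta^{s - \kappa/2}|P|. \qedhere \]
\end{proof}

For Theorem \ref{main} we need the discrete Frostman lemma, see \cite[Lemma 3.13]{FO}. We include a proof.

\begin{lemma}\label{lem:frostman}
Let $d \leq 3$, $s,\beta \in (0,1]$ and $\delta \in 2^{-\N}$. Every bounded $Y \subset \R^{d}$ with $\calH^{s}_{\infty}(Y) \geq \beta$ contains a $(\delta,s,O(1/\beta))$-set with exactly $\lceil \beta\delta^{-s}/4 \rceil$ elements.
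\end{lemma}

\begin{proof}
Consider dyadic cubes $Q$ of side $\ell(Q) \geq \delta$. Let $P \subset Y$ be a largest set with $|P \cap Q| \leq (\ell(Q)/\delta)^{s}$ for all of them. Call $Q$ \emph{full} if $2|P \cap Q| \geq (\ell(Q)/\delta)^{s}$. Each point of $P$ lies in a full $\delta$-cube. By maximality, each point of $Y \setminus P$ lies in a cube with $|P \cap Q| + 1 > (\ell(Q)/\delta)^{s} \geq 1$, and such a cube is also full. So the maximal full cubes cover $Y$. They are disjoint, whence $\beta \leq \sum (2\ell(Q))^{s} \leq 4\delta^{s}|P|$. Any subset of $P$ with $\lceil \beta\delta^{-s}/4 \rceil$ elements has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case $t = 0$ is trivial, because $E \neq \emptyset$. Otherwise fix $0 < t' < t$ and $t' \leq s' < s$, and a small $\kappa > 0$. Countably many translations and dilations of the plane suffice to move every circle into $\D$. So we may assume that $E \subset \D$ and $\calH^{t'}_{\infty}(E) > 0$. Put
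\[ G := \{(x,y) \in [0,1) \times [\tfrac14,\tfrac54] : ye(x) \in F\}, \qquad Y(p) := \{x \in [0,1) : (x,f_{p}(x)) \in G\}. \]
The map $(x,y) \mapsto ye(x)$ is locally bi-Lipschitz for $y > 0$. Thus $\Hd G \leq \Hd F$, and $\Hd Y(p) \geq s$ for $p \in E$. By countable subadditivity, after shrinking $E$ there is $\alpha > 0$ such that $\calH^{t'}_{\infty}(E) > \alpha$ and $\calH^{s'}_{\infty}(Y(p)) > \alpha$ for all $p \in E$.

Let $k_{0}$ be large, in particular $\sum_{k \geq k_{0}} k^{-2} < \alpha$. Take any cover of $G$ by dyadic squares of side at most $2^{-k_{0}}$, and let $\calQ_{k}$ consist of those with side $2^{-k}$. Let $Y_{k}(p)$ be the set of $x \in Y(p)$ with $(x,f_{p}(x)) \in \bigcup \calQ_{k}$. For each $p \in E$, some $k \geq k_{0}$ has $\calH^{s'}_{\infty}(Y_{k}(p)) \geq k^{-2}$. Hence, for some fixed $k \geq k_{0}$,
\[ E_{k} := \{p \in E : \calH^{s'}_{\infty}(Y_{k}(p)) \geq k^{-2}\} \quad \text{satisfies} \quad \calH^{t'}_{\infty}(E_{k}) \geq k^{-2}. \]

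Let $\delta := 2^{-k}$. Lemma \ref{lem:frostman} gives a $(\delta,t',O(k^{2}))$-set $P \subset E_{k}$. For each $p \in P$, it also gives a $(\delta,s',O(k^{2}))$-subset of $Y_{k}(p)$ with $M := \lceil k^{-2}\delta^{-s'}/4 \rceil$ elements. Round these elements down to $\delta\Z$, and call the result $X(p)$. Since $t' \leq s'$, we obtain a $(\delta,t',O(k^{2}),M)$-configuration $\Omega$. The functions $f_{p}$ are uniformly Lipschitz, so every square of $\calF(\Omega)$ is within distance $O(\delta)$ of a square of $\calQ_{k}$. Theorem \ref{thm:cover} now yields
\[ |\calQ_{k}| \gtrsim |\calF(\Omega)| \gtrsim k^{-8}\delta^{\kappa - s' - t'}. \]
If $k_{0}$ is large enough, then $|\calQ_{k}|\delta^{s' + t' - 2\kappa} \geq 1$. The cover was arbitrary, so $\Hd G \geq s' + t' - 2\kappa$. Finally let $\kappa \to 0$, $s' \to s$ and $t' \to t$.
\end{proof}

\section{Preliminaries on regular subsets}\label{s:prelim}

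The following standard lemma makes several partitions uniform at the same time.

\begin{lemma}\label{lem:regular}
Let $T$ be a set with $1 \leq |T| \leq \delta^{-10}$, and let $\pi_{1},\ldots,\pi_{k}$ be maps defined on $T$, where $k \leq 2n + 2$. Then there are $T' \subset T$ with $|T'| \approx |T|$, and numbers $d_{1},\ldots,d_{k} \geq 1$, such that every non-empty fibre of $\pi_{i}|_{T'}$ has $\approx d_{i}$ elements.
\end{lemma}

\begin{proof}
Let $L := 1 + \log_{2}|T|$. By pigeonholing, there are powers of two $d_{i}$ and a set $T_{1} \subset T$ with $|T_{1}| \geq L^{-k}|T|$ such that every fibre of $\pi_{i}$ in $T$ which meets $T_{1}$ has cardinality in $[d_{i},2d_{i})$. In particular, $\pi_{i}$ takes at most $|T|/d_{i}$ values on $T_{1}$.

Starting from $T_{1}$, repeat the following for as long as possible: if a non-empty fibre of some $\pi_{i}$ in the current set has fewer than $d_{i}/(2kL^{k})$ elements, delete that fibre. Each fibre is deleted at most once, so at most $|T|/(2L^{k})$ elements are lost in total. Let $T'$ be what remains.
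\end{proof}

\section{Meetings and geometry}\label{s:geometry}

All that we use about circles is the next well-known lemma, a form of the cinematic curvature condition (compare \cite{KW,PYZ}).

\begin{lemma}\label{lem:cinematic}
There is an absolute constant $A \geq 1$ such that, for $p,q \in \D$ and $x \in [0,1]$,
\[ \max_{0 \leq i \leq 3} |h_{pq}^{(i)}(x)| \leq A|p - q| \qquad \text{and} \qquad \max_{0 \leq i \leq 2} |h_{pq}^{(i)}(x)| \geq |p - q|/A. \]
\end{lemma}

\begin{proof}
The first bound holds because $(p,x) \mapsto f_{p}(x)$ is smooth near the compact convex set $\D \times [0,1]$. For the second, let $p = (z,r)$ and $\gamma := f_{p}e$. The vectors $\gamma(x),\gamma'(x),\gamma''(x)$ are smooth functions of $u := (x,f_{p}(x),f_{p}'(x),f_{p}''(x))$. Differentiating $|\gamma - z|^{2} = r^{2}$ twice gives
\[ (\gamma - z) \cdot \gamma' = 0, \qquad (\gamma - z) \cdot \gamma'' = -|\gamma'|^{2}. \]
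Here $\gamma'$ and $\gamma''$ are linearly independent, since $\gamma' \neq 0$ and a circle has non-zero curvature. Solving for $z$, and then for $r = |\gamma - z|$, expresses $p$ as a smooth function of $u$ on the open set where $\det(\gamma',\gamma'') \neq 0$. This function is Lipschitz on the compact set of those $u$ which arise from $\D \times [0,1]$.
\end{proof}

\begin{definition}[Meetings and their types]
A \emph{meeting} is a triple $(p,q,x) \in \D \times \D \times [0,1)$ with $|h_{pq}(x)| \leq \delta$. Its \emph{type} is the pair $(\tau,J)$, where $\tau$ is the least number in $2^{\Z}$ with $\tau \geq \max\{\delta,A|p - q|\}$, and $J$ is the largest integer such that
\begin{equation}\label{eq:type} \delta \leq \tau\rho^{2J} \qquad \text{and} \qquad |h_{pq}'(x)| \leq \tau\rho^{J}. \end{equation}
\end{definition}

Thus $\tau$ records the distance between the two circles, and $J$ records how tangent they are. By Lemma \ref{lem:cinematic}, $h_{pq}$ and its first three derivatives are bounded by $\tau$. In particular $J \geq 0$. Since $\tau \lesssim 1$, we have $\tau\rho \leq 1$ and $\rho^{J} > \delta \geq \rho^{n}$, so $J < n$. There are therefore $\lessapprox 1$ possible types. By \eqref{eq:type} and Taylor's theorem, a meeting $(p,q,x)$ of type $(\tau,J)$ satisfies
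\begin{equation}\label{eq:taylor} |h_{pq}| \leq 3\tau\rho^{2j} \quad \text{on } I_{j}(x), \qquad 0 \leq j \leq J. \end{equation}
Below the scale $\rho^{J}$, the two curves separate at a linear rate.

\begin{lemma}\label{lem:cross}
Fix $p,q \in \D$, a type $(\tau,J)$, and $I \in \calI_{J}$. The points $x \in I$ for which $(p,q,x)$ is a meeting of type $(\tau,J)$ can be covered by $2/\rho$ intervals of length $4\delta/(\tau\rho^{J + 1})$.
\end{lemma}

\begin{proof}
Let $r := \rho^{J + 1}$, and cut $I$ into $2/\rho$ intervals of length $r/2$. Suppose that two of the points in question, $x$ and $x'$, lie in the same piece. If $\delta > \tau r^{2}$, then $|x - x'| \leq r < \delta/(\tau r)$. If not, the maximality of $J$ gives $|h_{pq}'(x)| > \tau r$. As $|h_{pq}''| \leq \tau$, we have $|h_{pq}'| \geq \tau r/2$ on the whole piece. Since $|h_{pq}(x) - h_{pq}(x')| \leq 2\delta$, it follows that $|x - x'| \leq 4\delta/(\tau r)$.
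\end{proof}

\section{Counting curves with high tangency}\label{s:step}

Fix a type $(\tau,J)$, and finite sets $W,B \subset \D$, each of diameter at most $2\rho^{2}\tau$. Let
\[ T \subset W \times B \times [0,1) \]
be a non-empty finite set of meetings of type $(\tau,J)$.

\begin{definition}\label{def:pairs}
Let $0 \leq j \leq J$. If $(p,q,x) \in T$ and $I = I_{j}(x)$, we call $(p,I)$ a \emph{white pair} and $(q,I)$ a \emph{black pair} of generation $j$. For $j < J$, the \emph{children} of a pair $(p,I)$ of generation $j$ are the pairs $(p,I')$ of the same colour and generation $j + 1$ with $I' \subset I$. For $q \in B$ and an interval $I \subset [0,1)$, let
\[ N(q,I) := \{p \in W : |h_{pq}| \leq 5\tau|I|^{2} \text{ on } I\}. \]
Let $\nu_{j}$ be the minimum of $|N(q,I)|$ over the black pairs of generation $j$. For $j < J$, let $k_{j} \in [1,1/\rho]$ be the minimum number of children of a pair of generation $j$, of either colour.
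\end{definition}

\begin{proposition}\label{prop:step}
If $2 \leq j < J$, then $\nu_{j} \gtrsim k_{j}^{2}\nu_{j + 1}$.
\end{proposition}

\begin{proof}
Write $R := \rho^{j}$ and $r := \rho R$. Fix a black pair $(q_{0},I)$ of generation $j$, and a meeting $(p_{0},q_{0},x_{0}) \in T$ with $x_{0} \in I$. We must show that $|N(q_{0},I)| \gtrsim k_{j}^{2}\nu_{j + 1}$.

Let $c := \tfrac12 h_{p_{0}q_{0}}''(x_{0})$, so $|c| \leq \tau/2$. Since $J \geq 1$, \eqref{eq:type} shows that $\tau > 2\delta$, and hence $A|p_{0} - q_{0}| > \tau/2$. It also shows that $|h_{p_{0}q_{0}}(x_{0})|$ and $|h_{p_{0}q_{0}}'(x_{0})|$ are at most $\rho\tau$. So Lemma \ref{lem:cinematic} gives $|c| \sim \tau$. Moreover, as $R \leq \rho^{2}$, the same lemma gives
\begin{equation}\label{eq:frozen} |h_{pq}''(y) - 2c| \leq A|p - p_{0}| + A|q - q_{0}| + \tau R \lesssim \tau\rho^{2}, \qquad p \in W, \ q \in B, \ y \in I. \end{equation}

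\begin{claim}\label{claim}
There is an absolute constant $K \in \N$ with the following property. If $q \in B$, $I' \in \calI_{j + 1}$, $I' \subset I$ and $p \in N(q,I')$, then there is $\xi \in \R$ with $\dist(\xi,I') \leq Kr$ and
\[ |h_{pq}(y) - c(y - \xi)^{2}| \leq K\tau r^{2}, \qquad y \in I. \]
In particular, $|h_{pq}| \leq \tau R^{2}$ on $I$.
\end{claim}

To prove the claim, write $h := h_{pq}$. Since $|h| \leq 5\tau r^{2}$ on $I'$, the mean value theorem provides $y_{0} \in I'$ with $|h'(y_{0})| \leq 10\tau r$. By \eqref{eq:frozen} and Taylor's theorem,
\[ h(y) = h(y_{0}) + h'(y_{0})(y - y_{0}) + c(y - y_{0})^{2} + O(\tau\rho^{2}R^{2}), \qquad y \in I. \]
The error term and $h(y_{0})$ are both $O(\tau r^{2})$. Completing the square with $\xi := y_{0} - h'(y_{0})/(2c)$, and using $|c| \sim \tau$, gives the first assertion. The second follows because $\tfrac12(R + Kr)^{2} + Kr^{2} \leq R^{2}$ for small $\rho$.

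The claim shows that $N(q_{0},I') \subset N(q_{0},I)$ for any child $(q_{0},I')$ of $(q_{0},I)$. Thus $|N(q_{0},I)| \geq \nu_{j + 1}$, and we may assume from now on that $k_{j} \geq 8K + 10$.

\smallskip
\emph{Paths of length two.} For each child $(p_{0},I_{1})$ of the white pair $(p_{0},I)$, choose $q(I_{1}) \in B$ such that $(p_{0},q(I_{1}),x) \in T$ for some $x \in I_{1}$. Then $(q(I_{1}),I)$ is a black pair, and $p_{0} \in N(q(I_{1}),I_{1})$ by \eqref{eq:taylor}. Call $(I_{1},I_{2})$ \emph{admissible} if $(q(I_{1}),I_{2})$ is a child of this black pair, and
\[ \dist(I_{1},I_{2}) \geq (2K + 1)r. \]
There are at least $k_{j}(k_{j} - 4K - 5) \geq k_{j}^{2}/2$ admissible pairs. For each of them, the set $N(q(I_{1}),I_{2})$ has at least $\nu_{j + 1}$ elements. It remains to check that these sets lie in $N(q_{0},I)$ and have bounded overlap.

\smallskip
\emph{Containment.} Let $(I_{1},I_{2})$ be admissible, $q := q(I_{1})$, and $p \in N(q,I_{2})$. Apply Claim \ref{claim} to $p \in N(q,I_{2})$ and to $p_{0} \in N(q,I_{1})$, and apply \eqref{eq:taylor} to $(p_{0},q_{0},x_{0})$. This gives
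\[ |h_{pq_{0}}| \leq |h_{pq}| + |h_{p_{0}q}| + |h_{p_{0}q_{0}}| \leq (1 + 1 + 3)\tau R^{2} \quad \text{on } I, \]
so $p \in N(q_{0},I)$.

\smallskip
\emph{Bounded overlap.} The same two applications of Claim \ref{claim} produce points $\xi_{1},\xi_{2}$ with $\dist(\xi_{i},I_{i}) \leq Kr$ such that, for $y \in I$,
\begin{equation}\label{eq:affine} f_{p}(y) - f_{p_{0}}(y) = h_{pq}(y) - h_{p_{0}q}(y) = c(\xi_{1} - \xi_{2})(2y - \xi_{1} - \xi_{2}) + O(\tau r^{2}). \end{equation}
By admissibility, $|\xi_{1} - \xi_{2}| \geq r$. Suppose that the same $p$ also arises from an admissible pair $(I_{1}',I_{2}')$, with corresponding points $\eta_{1},\eta_{2}$. The left side of \eqref{eq:affine} is unchanged and $|c| \sim \tau$, so the affine function
\[ g(y) := (\xi_{1} - \xi_{2})(2y - \xi_{1} - \xi_{2}) - (\eta_{1} - \eta_{2})(2y - \eta_{1} - \eta_{2}) \]
is $O(r^{2})$ on $I$. Its slope is therefore $O(r^{2}/R)$, which yields
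\[ |(\xi_{1} - \xi_{2}) - (\eta_{1} - \eta_{2})| \lesssim r. \]
The point $y = (\eta_{1} + \eta_{2})/2$ is within distance $Kr \leq R$ of $I$, so $g(y) = O(r^{2})$ there too. This says that $|\xi_{1} - \xi_{2}| \cdot |(\eta_{1} + \eta_{2}) - (\xi_{1} + \xi_{2})| \lesssim r^{2}$, and hence
\[ |(\xi_{1} + \xi_{2}) - (\eta_{1} + \eta_{2})| \lesssim r. \]
Consequently $|\xi_{i} - \eta_{i}| \lesssim r$, and $\dist(I_{i},I_{i}') \lesssim r$, for $i = 1,2$. Once $(I_{1},I_{2})$ is given, this leaves $O(1)$ possibilities for $(I_{1}',I_{2}')$, as required.
\end{proof}

We iterate Proposition \ref{prop:step} fewer than $n$ times. Since $|W| \geq \nu_{\min\{2,J\}}$ and $k_{j} \leq 1/\rho$, we obtain
\begin{equation}\label{eq:iterate} |W| \gtrsim \rho^{4}\,\nu_{J}\prod_{0 \leq j < J} k_{j}^{2}. \end{equation}
The factor $\rho^{4}$ accounts for the generations $j = 0,1$. Empty products equal $1$, and \eqref{eq:iterate} holds for every $J \geq 0$.

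\section{Proof of Theorem \ref{thm:mult}}\label{s:final}

Fix an integer $n > 72/\kappa$, and a $(\delta,s,C,M)$-configuration $\Omega$. Note that $|P| \lesssim \delta^{-3}$ and $M \leq \delta^{-1}$, so the sets below are small enough for Lemma \ref{lem:regular}.

\subsection{Initial regularisation}
Apply Lemma \ref{lem:regular} to $\Omega$, with the maps $(p,x) \mapsto Q(p,x)$ and $(p,x) \mapsto (p,I_{j}(x))$, $0 \leq j \leq n$. We get $\Omega' \subset \Omega$ with $|\Omega'| \approx M|P|$, and numbers $m,d_{0},\ldots,d_{n}$, with the following properties. Write $X'(p) := \{x : (p,x) \in \Omega'\}$.
\begin{itemize}
\item Each square of the form $Q(\omega)$, $\omega \in \Omega'$, arises from $\approx m$ elements of $\Omega'$.
\item Each non-empty set $X'(p) \cap I$, $I \in \calI_{j}$, has $\approx d_{j}$ elements.
\end{itemize}
Since $|\Omega'| \lessapprox d_{0}|P|$ and $|X'(p)| \leq M$, we have $d_{0} \approx M$. We will prove that
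\begin{equation}\label{eq:goal} m \lessapprox C^{3}\rho^{-36}\delta^{s}|P|. \end{equation}
As $\rho^{-36} \lesssim \delta^{-\kappa/2}$, this shows that $\Omega'$ satisfies Theorem \ref{thm:mult}.

\subsection{Finding a bipartite pair}
Consider the triples $(p,q,x)$ with $(p,x),(q,x) \in \Omega'$ and $Q(p,x) = Q(q,x)$, allowing $p = q$. All of them are meetings. The square $Q(p,x)$ determines $x \in \delta\Z$, so each $(p,x) \in \Omega'$ extends to $\approx m$ triples. Hence some type $(\tau,J)$ is shared by $\gtrapprox mM|P|$ triples. For these, $|p - q| \leq \tau$.

Split $P$ into clusters by a grid of cubes of side $\rho^{2}\tau$. Each cluster is within distance $\tau$ of $\lesssim \rho^{-6}$ clusters. So the sum of $|W| + |B|$ over all pairs of clusters $(W,B)$ with $\dist(W,B) \leq \tau$ is $\lesssim \rho^{-6}|P|$. Therefore there is a pair $(W,B)$ for which
\[ \gtrapprox \rho^{6}mM(|W| + |B|) \]
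of our triples of type $(\tau,J)$ lie in $W \times B \times [0,1)$.

Apply Lemma \ref{lem:regular} to this set of triples, with the maps $(p,q,x) \mapsto (p,I_{j}(x))$ and $(p,q,x) \mapsto (q,I_{j}(x))$, $0 \leq j \leq J$. Call the resulting set $T$. We are now in the setting of Section \ref{s:step}. Moreover, there are numbers $a_{j},b_{j}$ such that every white pair of generation $j$ arises from $\approx a_{j}$ elements of $T$, and every black pair from $\approx b_{j}$ elements.

\subsection{Both colours keep most of the branching}
There are at most $|W|$ white pairs and $|B|$ black pairs of generation $0$. Also, a pair of generation $J$ involves $\lessapprox d_{J}$ points $x$, each with $\lessapprox m$ choices for the other circle. Thus
\begin{equation}\label{eq:ends} a_{0},b_{0} \gtrapprox \rho^{6}mM \qquad \text{and} \qquad a_{J},b_{J} \lessapprox md_{J}. \end{equation}
Let $j < J$. A white pair $(p,I)$ of generation $j$ has $\approx a_{j}/a_{j + 1}$ children. The interval of each child contains $\approx d_{j + 1}$ of the $\approx d_{j}$ points of $X'(p) \cap I$. The same reasoning applies to black pairs, so
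\begin{equation}\label{eq:branch} k_{j} \approx \min\Big\{\frac{a_{j}}{a_{j + 1}},\frac{b_{j}}{b_{j + 1}}\Big\} \qquad \text{and} \qquad \max\Big\{\frac{a_{j}}{a_{j + 1}},\frac{b_{j}}{b_{j + 1}}\Big\} \lessapprox \frac{d_{j}}{d_{j + 1}}. \end{equation}
The minimum of two positive numbers is their product divided by their maximum. Multiplying over $j$, and using \eqref{eq:ends} and $d_{0} \approx M$, we find
\begin{equation}\label{eq:product} \prod_{0 \leq j < J} k_{j} \gtrapprox \frac{a_{0}}{a_{J}} \cdot \frac{b_{0}}{b_{J}} \cdot \frac{d_{J}}{d_{0}} \gtrapprox \rho^{12}\frac{M}{d_{J}}. \end{equation}
The second part of \eqref{eq:branch} also gives
\begin{equation}\label{eq:bJ} b_{J} \gtrapprox b_{0}d_{J}/d_{0} \gtrapprox \rho^{6}md_{J}. \end{equation}

\subsection{The last generation}
Let $(q,I)$ be a black pair of generation $J$. There are $\approx b_{J}$ triples $(p,q,x) \in T$ with $x \in I$, and each has $p \in N(q,I)$ by \eqref{eq:taylor}. For a fixed $p$, Lemma \ref{lem:cross} confines the possible points $x \in X(q)$ to $2/\rho$ intervals of length $4\delta/(\tau\rho^{J + 1}) \geq 4\delta$. Since $X(q)$ is a $(\delta,s,C)$-set and $s \leq 1$, the number of such $x$ is
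\[ \lesssim C\rho^{-2}\Big(\frac{\delta}{\tau\rho^{J}}\Big)^{s}M. \]
Dividing \eqref{eq:bJ} by this bound, we get
\begin{equation}\label{eq:base} \nu_{J} \gtrapprox C^{-1}\rho^{8}m\,\frac{d_{J}}{M}\Big(\frac{\tau\rho^{J}}{\delta}\Big)^{s}. \end{equation}

\subsection{Conclusion}
We have $d_{J} \lessapprox C\rho^{Js}M$, because the sets $X(p)$ are $(\delta,s,C)$-sets and $\rho^{J} \geq \delta$. Inserting \eqref{eq:product} and \eqref{eq:base} into \eqref{eq:iterate} therefore yields
\[ |W| \gtrapprox C^{-1}\rho^{36}m\,\frac{M}{d_{J}}\Big(\frac{\tau\rho^{J}}{\delta}\Big)^{s} \gtrapprox C^{-2}\rho^{36}m\Big(\frac{\tau}{\delta}\Big)^{s}. \]
On the other hand, $W \subset P$ lies in a ball of radius $\tau \geq \delta$, so $|W| \leq C\tau^{s}|P|$. Comparing the two bounds gives \eqref{eq:goal}. This proves Theorem \ref{thm:mult}, and with it Theorems \ref{thm:cover} and \ref{main}. \qed

\begin{remark}
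Circles entered Sections \ref{s:prelim}--\ref{s:final} only through Lemma \ref{lem:cinematic}. So Theorems \ref{thm:cover} and \ref{thm:mult} hold for any family of $C^{3}$ functions, indexed by a bounded subset of $\R^{3}$, which satisfies the two inequalities of that lemma. The threshold for $\delta$ then depends on the family. The argument does not recover Wolff's tangency bound for arbitrary bipartite pairs, because \eqref{eq:product} relies on the two colours having almost the same branching.
\end{remark}

\end{document}
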